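\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Linear instability for fKdV and fBBM]
{A short proof of the linear instability criterion for solitary waves
of fractional KdV and BBM equations}
\author{Claude}
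\date{Autonomous unpublished manuscript}


\begin{abstract}
A solitary wave of the fractional Korteweg--de Vries equation has a purely
growing mode if the Morse index of its linearized operator is even and the
momentum increases with the speed, or if the index is odd and the momentum
decreases. We give an elementary proof of this criterion. A correction of
finite rank makes the linearized operator positive and reduces the
eigenvalue problem to the vanishing of a finite determinant. This
determinant is positive at infinity, and two exact identities give its sign
near the origin. The intermediate value theorem then yields the growing
mode. The argument applies without change to general dispersion symbols and
to the fractional Benjamin--Bona--Mahony equation.
\end{abstract}

\maketitle

\section{Introduction}

We consider the fractional Korteweg--de Vries equation (fKdV equation)
\begin{equation}\label{fkdv}
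u_t+u^pu_x-D^\alpha u_x=0,\qquad p\in\mathbb N,
\end{equation}
where $u=u(x,t)$ is real, $x,t\in\R$, and $D^\alpha$, $\alpha>0$, is the
Fourier multiplier with symbol $|\xi|^\alpha$. The values $\alpha=2$ and
$\alpha=1$ give the generalized KdV and Benjamin--Ono equations. The case of
main interest here is that of weak dispersion, $\alpha<1$.

A solitary wave of speed $c>0$ is a solution $\varphi_c(x-ct)$ whose profile
vanishes at infinity, so that
\begin{equation}\label{profile}
D^\alpha\varphi_c+c\varphi_c-\frac1{p+1}\varphi_c^{p+1}=0.
\end{equation}
In the frame moving with the wave, the linearization of \eqref{fkdv} is
\begin{equation}\label{lin}
w_t=\partial_x\cL_c w,\qquad \cL_c=D^\alpha+c-\varphi_c^p,
\end{equation}
and $\cL_c$ is self-adjoint in $L^2(\R)$ with domain $H^\alpha(\R)$. We
write $n(\cL_c)$ for its Morse index, the number of its negative eigenvalues
counted with multiplicity.

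\begin{defi}
A \emph{purely growing mode} of a linearized equation is a solution
$e^{\lambda t}u(x)$ with $\lambda>0$, $u\neq0$, and $u\in H^s(\R)$ for every
$s\geq0$.
\end{defi}

The link between growing modes and the slope of the momentum has a long
history. Grillakis, Shatah and Strauss \cite{GSS} proved a parity criterion
for abstract Hamiltonian systems, under a surjectivity assumption that
$\partial_x$ does not satisfy; see also Lopes \cite{Lo}. For $\alpha=2$, Pego
and Weinstein \cite{PW} found a growing mode by comparing the sign of the
Evans function near its double zero at the origin with its sign at
$+\infty$. Their construction relies on ordinary differential equations.

For nonlocal dispersion two methods are available. The first is due to Lin
\cite{Lin}, who treated symbols of order at least one, and was carried over
to $\alpha<1$ by Angulo \cite{An}. It follows the spectrum of a family of
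non-self-adjoint operators, and requires commutator estimates, the location
of the essential spectrum of that family, the asymptotic perturbation theory
of Vock and Hunziker \cite{VH}, and a second order expansion of the
eigenvalue that leaves the origin. The second method deduces the criterion
from an instability index formula, as in Kapitula and Stefanov \cite{KS},
Pelinovsky \cite{Pe}, and Lin and Zeng \cite{LZ}. Such formulas give more
information, since they also count complex eigenvalues and eigenvalues of
negative Krein signature. They rest on earlier index theorems or on
Pontryagin's invariant subspace theorem.

Our purpose is to prove the criterion directly, with none of these tools.
The statement is the following.

\begin{teo}\label{main}
\textup{[\textbf{Linear instability criterion for the fKdV equation}]}
Let $\alpha>0$ and $p\in\mathbb N$. Let $c\mapsto\varphi_c\in H^{\alpha+1}(\R)$
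be a $C^1$ curve of solutions of \eqref{profile}, defined on an interval
$I\subset(0,\infty)$. Fix $c\in I$ and assume that
$\Ker(\cL_c)=[\varphi_c']$. Then \eqref{lin} has a purely growing mode in
each of the following cases:
\begin{enumerate}
\item[(i)] $n(\cL_c)$ is even and $\frac{d}{dc}\ip{\varphi_c}{\varphi_c}>0$;
\item[(ii)] $n(\cL_c)$ is odd and $\frac{d}{dc}\ip{\varphi_c}{\varphi_c}<0$.
\end{enumerate}
\end{teo}

\begin{obs}\label{rem1}
\begin{enumerate}
\item[1)] Theorem 1.2 of \cite{An} is the case $p=1$,
$\alpha\in(\frac13,\frac12)$, $\varphi_c>0$. We use neither the sign nor the
evenness of the profile.
\item[2)] The curve serves only to produce a solution $\psi\in H^\alpha(\R)$
of $\cL_c\psi=\varphi_c$. For a single wave, (i) and (ii) may be replaced by
the condition $(-1)^{n(\cL_c)}\ip{\psi}{\varphi_c}<0$.
\end{enumerate}
\end{obs}

Theorem \ref{main} contains the known instability of the ground states
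\cite{KS,An}.

\begin{coro}\label{ground}
\textup{[\textbf{Linear instability of the ground states}]}
Let $p=1$, $\alpha\in(\frac13,\frac12)$ and $c>0$. If $\varphi_c$ is the
ground state solution of \eqref{profile}, then \eqref{lin} has a purely
growing mode.
\end{coro}

The proof of Theorem \ref{main} runs as follows. We write the eigenvalue
problem as $\cL_cu=\lambda\partial_x^{-1}u$. Moving the $n(\cL_c)+1$
nonpositive eigenvalues of $\cL_c$ to $1$ gives a positive operator $\cK$.
Since $\partial_x^{-1}$ is skew-adjoint, $\cK-\lambda\partial_x^{-1}$ is
invertible, with a bound independent of $\lambda$. The problem thus reduces
to finding a zero of a determinant $\Delta(\lambda)$ of order $n(\cL_c)+1$.
Its entries are finitely many inner products, so strong convergence of the
inverses is enough to compute its limits. The identity
$\partial_x^{-1}\varphi_c'=\varphi_c$ extracts an exact factor $\lambda^2$
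from $\Delta$, and no eigenvalue has to be expanded.

Several of these ideas are borrowed. The comparison of signs at $0$ and
$+\infty$ is that of \cite{PW}, and it also underlies \cite{Lin}. Up to a
constant, $\Delta$ is a Weinstein--Aronszajn determinant
\cite[Chapter IV, \S6]{Ka}. The closest construction we know is the Krein
matrix of Kapitula \cite{K}, in the form given by Kapitula, Parker and
Sandstede \cite{KPS}, which also reduces the problem to the nonpositive
spectral subspace of the self-adjoint operator. That matrix is obtained by
projection. Here it would involve $\partial_x^{-1}$ applied to the negative
eigenfunctions, which need not lie in the domain of $\partial_x^{-1}$. An
additive correction avoids this difficulty.

The paper is organized as follows. Section 2 contains the determinant
argument and the proofs of Theorem \ref{main} and Corollary \ref{ground}. In
Section 3 we apply the same argument to general dispersion symbols and to
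the fractional BBM equation.

\medskip
\noindent\textbf{Notation.} Functions of $x$ are real valued.
We denote by $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ the inner product and the
norm of $L^2=L^2(\R)$, by $[v]$ the span of $v$, and by $\mathcal D(T)$ the
domain of $T$. We set $H^\infty=\bigcap_{s\geq0}H^s(\R)$. A Fourier
multiplier with symbol $m$, where $m(-\xi)=\overline{m(\xi)}$, is taken on
its maximal domain $\{u\in L^2: m\widehat u\in L^2\}$. It is closed and
densely defined, and its adjoint has symbol $\overline m$.

\section{Linear instability for the fKdV equation}

We work in a setting that covers all the models of this paper. Let $a$ and
$\omega$ be real measurable functions on $\R$, with $a$ even, $\omega$ odd,
and $\omega\neq0$ almost everywhere. Let $\cA$ and $\cS$ be the multipliers
with symbols $a$ and $i\omega$. Thus $\cA$ is self-adjoint, while $\cS$ is
skew-adjoint and injective. In particular $\ip{\cS v}{v}=0$ for
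$v\in\mathcal D(\cS)$, and $\cS$ has dense range. The model case is
$a=|\xi|^\alpha+c$ and $\cS=\partial_x^{-1}$. Given $V\in L^\infty(\R)$, we set
\[
\cL=\cA-V,\qquad X=\mathcal D(\cA)\cap\mathcal D(\cS),
\]
and we make two assumptions.

\begin{enumerate}
\item[(H1)] For some $\kappa\in(0,1]$, the spectrum of $\cL$ in
$(-\infty,\kappa)$ consists of a simple eigenvalue $\mu_0=0$ and of finitely
many negative eigenvalues $\mu_1,\dots,\mu_n$, $n\geq0$, repeated according
to multiplicity. We fix corresponding orthonormal eigenfunctions
$e_0,\dots,e_n$.
\item[(H2)] $e_0\in\mathcal D(\cS)$, and $\psi\in\mathcal D(\cA)$ solves
$\cL\psi=h$, where $h=\cS e_0$.
\end{enumerate}

\begin{prop}\label{abstract}
Assume \textup{(H1)} and \textup{(H2)}. If $(-1)^n\ip{\psi}{h}<0$, then there
are $\lambda>0$ and $u\in X\setminus\{0\}$ such that $\cL u=\lambda\cS u$.
\end{prop}

The proof occupies the next two subsections.

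\subsection{A uniformly invertible family}

Put $b_j=1-\mu_j\geq1$ and
\begin{equation}\label{K}
\cK u=\cL u+\sum_{j=0}^n b_j\ip{u}{e_j}e_j,\qquad u\in\mathcal D(\cA).
\end{equation}
Then $\cK e_j=e_j$, and $\cK=\cL$ on the orthogonal complement of the $e_j$.
So $\cK$ is self-adjoint and $\cK\geq\kappa$. We write $\cG_0=\cK^{-1}$.

\begin{lema}\label{inverse}
For real $\lambda\neq0$ the operator $\cK-\lambda\cS:X\to L^2$ is bijective,
and its inverse $\cG_\lambda$ satisfies $\|\cG_\lambda\|\leq1/\kappa$ and
$\cG_\lambda^*=\cG_{-\lambda}$. For each $g\in L^2$, the map
$\lambda\mapsto\cG_\lambda g\in L^2$ is continuous on $[0,\infty)$ and tends
to $0$ as $\lambda\to+\infty$.
\end{lema}

\begin{proof}
Since $|a-i\lambda\omega|^2=a^2+\lambda^2\omega^2$, the multiplier
$\cA-\lambda\cS$ has maximal domain $X$. As $\cK-\cA$ is bounded and
symmetric, $\cK-\lambda\cS$ is closed on $X$ and its adjoint is
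$\cK+\lambda\cS$, also on $X$. For $v\in X$,
\[
\ip{(\cK\pm\lambda\cS)v}{v}=\ip{\cK v}{v}\geq\kappa\|v\|^2 .
\]
Hence $\cK-\lambda\cS$ is injective with closed range, and its adjoint is
injective. This proves the first assertion.

Let $v\in X$, $\lambda>0$ and $\nu\geq0$. The identity
$\cG_\lambda(\cK-\lambda\cS)v=v$ gives
\[
(\cG_\lambda-\cG_\nu)(\cK-\nu\cS)v=(\lambda-\nu)\cG_\lambda\cS v,
\qquad
\cG_\lambda\cS v=\lambda^{-1}(\cG_\lambda\cK v-v).
\]
The first expression tends to $0$ as $\lambda\to\nu$, and the second as
$\lambda\to+\infty$. In view of the uniform bound on $\cG_\lambda$, it
remains to see that $(\cK-\nu\cS)X$ and $\cS X$ are dense in $L^2$. For
$\nu>0$ the first space is $L^2$. Restricting Fourier transforms to
$\{|a|+|\omega|\leq k\}$ and letting $k\to\infty$ shows that $X$ is dense in
$\mathcal D(\cA)$ and in $\mathcal D(\cS)$ for the graph norms. So $\cK X$ and
$\cS X$ are dense in the ranges of $\cK$ and $\cS$, and therefore in $L^2$.
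\end{proof}

\subsection{The determinant}

For $\lambda>0$ we define the real numbers
\[
m_{ij}(\lambda)=\frac{\delta_{ij}}{b_j}-\ip{\cG_\lambda e_j}{e_i},
\qquad
\Delta(\lambda)=\det\big(m_{ij}(\lambda)\big)_{0\leq i,j\leq n}.
\]

\begin{lema}\label{det}
The function $\Delta$ is continuous on $(0,\infty)$, and
\begin{equation}\label{limits}
\lim_{\lambda\to+\infty}\Delta(\lambda)=\prod_{j=1}^n\frac1{b_j},
\qquad
\lim_{\lambda\to0^+}\frac{\Delta(\lambda)}{\lambda^2}
=\ip{\psi}{h}\prod_{j=1}^n\frac{\mu_j}{b_j}.
\end{equation}
\end{lema}

\begin{proof}
The continuity and the first limit follow from Lemma \ref{inverse}, since
$b_0=1$. By (H2) we have $e_0\in X$ and
$(\cK\mp\lambda\cS)e_0=e_0\mp\lambda h$. Applying $\cG_{\pm\lambda}$ we obtain
\begin{equation}\label{exact}
e_0-\cG_\lambda e_0=-\lambda\cG_\lambda h,
\qquad
e_0-\cG_\lambda^*e_0=\lambda\cG_\lambda^*h .
\end{equation}
Therefore, for $0\leq i,j\leq n$,
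\[
m_{i0}=-\lambda\ip{\cG_\lambda h}{e_i},
\qquad
m_{0j}=\lambda\ip{\cG_\lambda e_j}{h}.
\]
Since $\ip{e_0}{h}=\ip{e_0}{\cS e_0}=0$, a second use of \eqref{exact} gives
\[
m_{00}=\lambda\ip{\cG_\lambda e_0}{h}=\lambda^2\ip{\cG_\lambda h}{h}.
\]
We divide row $0$ and column $0$ by $\lambda$ and let $\lambda\to0^+$. Put
$h_j=\ip{h}{e_j}$ and $d_j=b_j^{-1}-1=\mu_j/b_j$. As $\cG_0$ is symmetric and
$\cG_0e_j=e_j$, Lemma \ref{inverse} shows that $\Delta(\lambda)/\lambda^2$
tends to
\[
\det\begin{pmatrix}
\ip{\cG_0h}{h}&h_1&\cdots&h_n\\
-h_1&d_1&&0\\
\vdots&&\ddots&\\
-h_n&0&&d_n
\end{pmatrix}
=\Big(\ip{\cG_0h}{h}+\sum_{j=1}^n\frac{h_j^2}{d_j}\Big)\prod_{j=1}^nd_j .
\]
Finally, $\cL\psi=h$ and \eqref{K} give
$\psi=\cG_0h+\sum_{j=0}^nb_j\ip{\psi}{e_j}e_j$ and
$h_j=\mu_j\ip{\psi}{e_j}$. Taking the inner product of the first relation
with $h$, we see that the expression in parentheses equals $\ip{\psi}{h}$.
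\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{abstract}}]
The first limit in \eqref{limits} is positive. The second has the sign of
$(-1)^n\ip{\psi}{h}$, so it is negative. Hence $\Delta(\lambda)=0$ for some
$\lambda>0$. Choose $y\in\R^{n+1}\setminus\{0\}$ with
$\sum_jm_{ij}(\lambda)y_j=0$ for all $i$, and set
$u=\cG_\lambda\sum_jy_je_j\in X\setminus\{0\}$. The equations for $y$ say that
$y_i=b_i\ip{u}{e_i}$. Thus
\[
\cK u-\lambda\cS u=\sum_{j=0}^nb_j\ip{u}{e_j}e_j,
\]
which by \eqref{K} is $\cL u=\lambda\cS u$.
\end{proof}

\subsection{Application to solitary waves}

It remains to check (H1) and the smoothness of the eigenfunction. Both are
routine, and rest on two standard facts. The first is Weyl's theorem: a
symmetric, relatively compact perturbation of a self-adjoint operator does
not change its essential spectrum \cite[Theorem IV.5.35]{Ka}. The second is
that $F(v)\in H^r(\R)$ if $v\in H^r(\R)$, $r>\frac12$, $F\in C^\infty(\R)$ and
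$F(0)=0$ \cite[Theorem 2.87]{BCD}. For polynomial $F$, as in Theorem
\ref{main}, this is just the algebra property of $H^r(\R)$.

\begin{lema}\label{routine}
Suppose that $C^{-1}(1+|\xi|)^\alpha\leq a(\xi)\leq C(1+|\xi|)^\alpha$ for some
$\alpha,C>0$. Let $F\in C^\infty(\R)$ with $F(0)=F'(0)=0$, let
$\varphi\in H^{\alpha+1}(\R)$ solve $\cA\varphi=F(\varphi)$, and let
$V=F'(\varphi)$.
\begin{enumerate}
\item[(a)] If $\dim\Ker(\cL)=1$, then \textup{(H1)} holds with $n=n(\cL)$.
\item[(b)] If $u\in X$ solves $\cL u=\lambda\cS u$ with $\lambda\in\R$, then
$u\in H^\infty$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) The functions $V$ and $1/a$ are bounded and vanish at infinity.
Truncating both to $[-R,R]$ exhibits $V\cA^{-1}$ as a norm limit of
Hilbert--Schmidt operators, so it is compact. By Weyl's theorem the essential
spectrum of $\cL$ lies in $[C^{-1},\infty)$. Since $\cL$ is bounded below,
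its spectrum in $(-\infty,(2C)^{-1}]$ consists of finitely many eigenvalues
of finite multiplicity. This gives (H1).

(b) Iterating $\varphi=\cA^{-1}F(\varphi)$, which gains $\alpha$ derivatives
at each step, we get $\varphi\in H^\infty$ and then $V\in H^\infty$. So
multiplication by $V$ preserves $H^r(\R)$ for all $r\geq0$. From
$(a-i\lambda\omega)\widehat u=\widehat{Vu}$ we have
$|\widehat u|\leq|\widehat{Vu}|/a$. Hence $u\in H^r(\R)$ implies
$u\in H^{r+\alpha}(\R)$, and we iterate from $r=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Take $a=|\xi|^\alpha+c$, $F(z)=z^{p+1}/(p+1)$ and $\omega=-1/\xi$, so that
$\cL=\cL_c$ and $\cS=\partial_x^{-1}$. Either of (i), (ii) forces
$\varphi_c\neq0$, so $\rho=\|\varphi_c'\|>0$. By Lemma \ref{routine}(a), (H1)
holds with $e_0=\varphi_c'/\rho$. Differentiation of \eqref{profile} in $c$
gives $\cL_c\partial_c\varphi_c=-\varphi_c$. Thus (H2) holds with
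$h=\varphi_c/\rho$ and $\psi=-\partial_c\varphi_c/\rho$, and in both cases (i)
and (ii)
\[
(-1)^n\ip{\psi}{h}
=-\frac{(-1)^{n(\cL_c)}}{2\rho^2}\,\frac{d}{dc}\ip{\varphi_c}{\varphi_c}<0 .
\]
Proposition \ref{abstract} provides $\lambda>0$ and $u\neq0$ with
$\cL_cu=\lambda\partial_x^{-1}u$, and $u\in H^\infty$ by Lemma
\ref{routine}(b). Hence $\partial_x\cL_cu=\lambda u$, and $e^{\lambda t}u$
solves \eqref{lin}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{ground}}]
We use the following results of Frank and Lenzmann \cite{FL}. For
$\alpha\in(\frac13,1)$, the ground state $Q$ of $D^\alpha Q+Q-Q^2=0$ satisfies
$Q\in H^{\alpha+1}(\R)$ and $xQ'\in L^2$, and the operator $D^\alpha+1-2Q$ has
Morse index $1$ and kernel $[Q']$.

The ground state of \eqref{profile} is $\varphi_c(x)=2cQ(c^{1/\alpha}x)$. By
scaling, $n(\cL_c)=1$ and $\Ker(\cL_c)=[\varphi_c']$. The map
$c\mapsto\varphi_c$ is continuous in $H^1(\R)$ and $C^1$ in $L^2$, so
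\eqref{profile} can be differentiated in $H^{-\alpha}(\R)$. We find that
$\psi=-\partial_c\varphi_c\in L^2$ solves $\cL_c\psi=\varphi_c$, and this
equation shows that $\psi\in H^\alpha(\R)$. Since
$\|\varphi_c\|^2=4c^{2-1/\alpha}\|Q\|^2$ and $\alpha<\frac12$, we have
$\ip{\psi}{\varphi_c}>0$. We conclude by Remark \ref{rem1}, item 2).
\end{proof}

\section{Linear instability for the gfKdV and fBBM equations}

The other two instability criteria of \cite{An} follow by changing $a$, $F$
and $\omega$.

\subsection{General dispersion}

Consider the generalized fractional KdV equation (gfKdV equation)
\[
u_t+(f(u))_x-(\cM u)_x=0,
\]
where $f\in C^\infty(\R)$, $f(0)=0$, and $\cM$ is a multiplier with real,
even, continuous symbol $\beta$. We assume that $\cM$ has domain
$H^\alpha(\R)$ for some $\alpha>0$, that is, $1+|\beta(\xi)|$ is comparable to
$(1+|\xi|)^\alpha$. The profile equation and the linearized equation are
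\begin{gather}
\cM\varphi_c+c\varphi_c-f(\varphi_c)=0,\label{gprofile}\\
w_t=\partial_x\cN_cw,\qquad \cN_c=\cM+c-f'(\varphi_c).\label{glin}
\end{gather}

\begin{teo}\label{general}
\textup{[\textbf{Linear instability criterion for the gfKdV equation}]}
Let $c\mapsto\varphi_c\in H^{\alpha+1}(\R)$ be a $C^1$ curve of solutions of
\eqref{gprofile}. Fix $c$ such that
\begin{equation}\label{gap}
\inf\beta+c-f'(0)>0
\end{equation}
and $\Ker(\cN_c)=[\varphi_c']$. If
$(-1)^{n(\cN_c)}\frac{d}{dc}\ip{\varphi_c}{\varphi_c}>0$, then \eqref{glin} has
a purely growing mode.
\end{teo}

\begin{proof}
Take $a=\beta+c-f'(0)$, $F(z)=f(z)-f'(0)z$ and $\omega=-1/\xi$. By
\eqref{gap}, $a$ satisfies the bounds of Lemma \ref{routine}. We have
$\cL=\cN_c$, and \eqref{gprofile} gives
$\cN_c\partial_c\varphi_c=-\varphi_c$. The proof of Theorem \ref{main} now
applies word for word.
\end{proof}

\begin{obs}
Condition \eqref{gap} says that the essential spectrum of $\cN_c$ is
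positive. It holds for all $c>0$ under the usual normalization $\beta\geq0$,
$f'(0)=0$ of \cite{Lin}. It is not displayed in \cite[Theorem 1.3]{An}, but
the proof there relies on this positivity. That theorem also assumes that the
derivative of $\beta(\xi)-|\xi|^\alpha$ is in $L^2$, in order to estimate
commutators. No such assumption is needed here.
\end{obs}

\subsection{The fBBM equation}

Solitary waves of speed $c>1$ of the fractional BBM equation
\[
u_t+u_x+(u^2)_x+D^\alpha u_t=0
\]
satisfy
\begin{equation}\label{bprofile}
cD^\alpha\varphi_c+(c-1)\varphi_c-\varphi_c^2=0,
\end{equation}
and the linearized equation in the moving frame is
\begin{equation}\label{blin}
(1+D^\alpha)w_t=\partial_x\cJ_cw,\qquad \cJ_c=cD^\alpha+c-1-2\varphi_c .
\end{equation}
The momentum is now $M(c)=\frac12\ip{(1+D^\alpha)\varphi_c}{\varphi_c}$. The
next result contains \cite[Theorem 4.2]{An}.

\begin{teo}\label{bbm}
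\textup{[\textbf{Linear instability criterion for the fBBM equation}]}
Let $\alpha>0$, and let $c\mapsto\varphi_c\in H^{\alpha+1}(\R)$ be a $C^1$
curve of solutions of \eqref{bprofile}. Fix $c>1$ such that
$\Ker(\cJ_c)=[\varphi_c']$. If $(-1)^{n(\cJ_c)}M'(c)>0$, then \eqref{blin} has
a purely growing mode.
\end{teo}

\begin{proof}
Take $a=c|\xi|^\alpha+c-1$, $F(z)=z^2$ and $\omega=-(1+|\xi|^\alpha)/\xi$, so
that $\cL=\cJ_c$ and $\cS=\partial_x^{-1}(1+D^\alpha)$. Since $M'(c)\neq0$, we
have $\rho=\|\varphi_c'\|>0$, and (H1) holds with $e_0=\varphi_c'/\rho$ by
Lemma \ref{routine}(a). Differentiation of \eqref{bprofile} in $c$ gives
\[
\cJ_c\partial_c\varphi_c=-(1+D^\alpha)\varphi_c=-\cS\varphi_c'.
\]
So (H2) holds with $\psi=-\partial_c\varphi_c/\rho$, and
$\ip{\psi}{h}=-M'(c)/\rho^2$. Proposition \ref{abstract} and Lemma
\ref{routine}(b) give $\lambda>0$ and $u\in H^\infty\setminus\{0\}$ with
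$\partial_x\cJ_cu=\lambda(1+D^\alpha)u$.
\end{proof}

\end{document}
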